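\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Density depletion near extended surfaces of arbitrary contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the probability of large density depletions in probe volumes of general shape near a planar surface, for the three-dimensional lattice gas at liquid-vapor coexistence and at every subcritical temperature. The surface may combine repulsions, dispersive attractions and quenched disorder. Our method brackets it between two patterned reference surfaces. The principal result is that, to leading order in probe size, the entire tail between the liquid and vapor densities depends on the surface only through its contact angle $\theta$. For a slab-shaped probe resting on the surface, the tail is that of the bulk if and only if $\theta=0$, and that of a free liquid-vapor interface if and only if $\theta=\pi$. For any probe, the free energy of depletion is at least $(1+\cos\theta)/2$ times its bulk value. Thin probes approach this bound, and we obtain their tail explicitly, including the contribution of the rim. A purely repulsive surface and a surface of frozen liquid lie exactly at the two extremes.
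\end{abstract}

\section{Introduction}

The probability $P_{\mathrm v}(N)$ that a probe volume v in water contains $N$ molecules is nearly Gaussian when v is small \cite{hummer}. When v is large, the proximity of liquid-vapor coexistence produces a fat tail at low $N$ \cite{LCW}. Patel and Chandler \cite{PC} computed this tail by simulation near two model surfaces. Near an oily surface it was greatly enhanced, as it would be at a water-vapor interface. Near a surface of immobilized water it was almost indistinguishable from the bulk tail. In this paper, we determine when these resemblances are exact and what replaces them for other surfaces.

Later work related these fluctuations to wetting. The free energy of a thin empty cavity varies linearly with $\cos\theta$, as simulations and macroscopic reasoning both indicate \cite{patel11,rego,loubet}. The bulk tail has been interpreted through the growth of a vapor bubble \cite{rego,xi}, and enhanced interfacial fluctuations through the approach to critical drying \cite{evans}. These studies do not derive the full tail near a general surface from a Hamiltonian.

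We do so for the lattice gas, the model used for the large length-scale density in lattice versions of the Lum-Chandler-Weeks theory \cite{tWSC}. Let the probe be magnified by a factor $L$, and let $N$ correspond to replacing a fraction $f$ of its liquid by vapor. We show that
\begin{equation}
\label{main}
\lim_{L\to\infty}\frac{-k_{\mathrm B}T\ln P_{\mathrm v}(N)}{L^2}=I(f,\cos\theta),\qquad 0<f<1,
\end{equation}
where $I$ is the least capillary free energy of a vapor region that occupies the fraction $f$ of v. The region is free to extend outside v.

The closest rigorous results concern the Winterbottom construction, which was derived in two dimensions by Pfister and Velenik \cite{PV} and in higher dimensions by Bodineau, Ioffe and Velenik \cite{BIV}. The latter theorem treats the probability that the total particle number lies below a threshold. It assumes that the surface is not completely dry, that the optimal droplet fits in the container, and that the surface field is uniform, of finite range and of one sign. These assumptions exclude the surfaces of Ref.~\cite{PC}. A repulsive surface is completely dry, a hydrophobic surface with dispersive attractions has a long-ranged field that changes sign, and a frozen liquid is random. Equation (\ref{main}) covers all three, for an open probe and an exact value of $N$.

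The next section defines the model, and the one after it derives Eq.~(\ref{main}). We then evaluate the tail for small depletions and thin probes, examine dispersive attractions, and compare hydrophobic and hydrophilic surfaces.

\section{Lattice Models}

Each site $x=(x_1,x_2,z)$ of $\mathbb Z^3$ has occupancy $n_x=0$ or 1. Neighboring particles attract with energy $-\epsilon$, and the chemical potential has its coexistence value, $-3\epsilon$. In terms of $s_x=2n_x-1$, this is the Ising model with coupling $J=\epsilon/4$. We fix $0<T<T_{\mathrm c}$ and write $\beta=1/k_{\mathrm B}T$. The coexisting densities are $\rho_{\mathrm l}=(1+m)/2$ and $\rho_{\mathrm g}=(1-m)/2$, with $m>0$ the spontaneous magnetization.

The fluid occupies the sites with $x/L$ in the box $\Omega=S\times(0,b)$, where $S=(-a,a)^2$ is the floor and $a,b$ are integers. Sites on the lid and sides are held occupied, which selects the liquid. The probe consists of the sites with $x/L\in\mathrm v$, where $\mathrm v\subset\Omega$ is open and has a Lipschitz boundary. Equation (\ref{main}) refers to any sequence of integers $N$ for which
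\begin{equation}
\label{fdef}
N/(L^3|\mathrm v|)\to(1-f)\rho_{\mathrm l}+f\rho_{\mathrm g}.
\end{equation}
Here and below, $|\cdot|$ denotes volume or area.

The surface excludes particles from the layer $z=0$ and adds an energy $-\sum_xu_xn_x$. Up to a constant,
\begin{equation}
H=-J\sum_{\langle xy\rangle}s_xs_y-\sum_xh_xs_x,\qquad h_x=\tfrac12u_x-J\delta_{z,1},
\end{equation}
where the last term of $h_x$ replaces the bonds to the layer $z=0$. We make two assumptions. First, $|h_x|\le\bar h_z$ with $\sum_z\bar h_z<\infty$. Second, the field $h$ is stationary and ergodic under translations parallel to the floor. This includes uniform and periodic surfaces. For random surfaces, our statements hold for almost every realization. The fields $h^\pm_x=\pm J\delta_{z,1}$ describe a full and an empty bottom layer.

Let $\tau(\mathbf n)$ be the liquid-vapor surface tension for normal $\mathbf n$, extended homogeneously to all vectors, and let $\gamma=\tau(\mathbf e_z)$. This function is positive \cite{LP}, convex \cite{MMR}, and even in each coordinate. It therefore increases with $|n_z|$, and $\tau(\mathbf n)\ge\gamma|n_z|$.

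To define the contact angle, consider the layers $1,\dots,\ell$ above a lattice rectangle $\Lambda$. Let $Z(h,\omega)$ be the partition function of this slab, with plus spins on its sides and a fixed configuration $\omega$ in layer $\ell+1$. We write $\omega=\pm$ for the two uniform configurations. Cutting the slab vertically, or changing the spins on its sides, changes $\ln Z$ by $O(\ell)$ per unit length. For large $\Lambda$, therefore, $|\Lambda|^{-1}\ln Z(h,\pm)$ is within $O(\ell/k)$ of the average of the same quantity over all $k\times k$ squares in $\Lambda$. By the ergodic theorem, the limits
\begin{equation}
\varphi_\ell^\pm=\lim\frac1{|\Lambda|}\ln\frac{Z(h,\pm)}{Z(h^+,+)}
\end{equation}
exist and are nonrandom as any given rectangle is dilated. We put
\begin{equation}
\Delta_{\Lambda,\ell}(h)=\ln\frac{Z(h,+)}{Z(h,-)},\qquad
\Delta_\ell(h)=\lim\frac{\Delta_{\Lambda,\ell}(h)}{|\Lambda|}=\varphi^+_\ell-\varphi^-_\ell .
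\end{equation}
The quantity $\kappa_\ell=\Delta_\ell(h^+)=-\Delta_\ell(h^-)$ is the free energy of a confined interface, in units of $k_{\mathrm B}T$ per area. It tends to $\beta\gamma$ as $\ell\to\infty$ (see Ref.~\cite{MMR} and Sec.~1.4 of Ref.~\cite{BIV}). Young's equation reads
\begin{equation}
\label{young}
\beta\gamma c=\lim_{\ell\to\infty}\Delta_\ell(h),\qquad c=\cos\theta .
\end{equation}
We show below that this limit exists and that $|c|\le1$.

A vapor region is a set $E\subset\Omega$ of finite perimeter; we use standard facts about such sets from Ref.~\cite{maggi}. Let $C(E)$ be its region of contact with the floor. Let $\mathcal T(E)$ be the integral of $\tau$ over the rest of its boundary, including contact with the lid and sides. The function in Eq.~(\ref{main}) is
\begin{equation}
\label{rate}
I(f,c)=\min\{F_c(E):|E\cap\mathrm v|=f|\mathrm v|\},\qquad F_c(E)=\mathcal T(E)+\gamma c\,|C(E)| .
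\end{equation}
Let $\Pi(E)$ be the projection of $E$ on the floor. A vertical line through $\Pi$ crosses the boundary of $E$ above the floor at least twice, or at least once if it passes through $C$. Thus $\mathcal T\ge\gamma(2|\Pi|-|C|)$, and for $|c|\le1$,
\begin{equation}
\label{shadow}
F_c(E)\ge\gamma(1+c)\,|\Pi(E)| .
\end{equation}

\section{Bracketing by reference surfaces}

We describe a configuration by the field $\psi(\mathbf r)=(\rho_{\mathrm l}-n_{\lfloor L\mathbf r\rfloor})/m$, whose mean is 0 in the liquid and 1 in the vapor. We regard it as a point in the space $X$ of functions on $\Omega$ with values in $[-\rho_{\mathrm g}/m,\rho_{\mathrm l}/m]$. With the weak topology, $X$ is compact and metrizable, and $\int_{\mathrm v}\psi$ is continuous. We say that a weight $W$ has \emph{cost} $\Phi$ at a point of $X$ if, for all sufficiently small neighborhoods $U$ of that point, $-(\beta L^2)^{-1}\ln W(\psi\in U)$ is as close as desired to $\Phi$ for large $L$. Since $X$ is compact, specifying the costs of a probability is equivalent to a large deviation principle. Changing the spins in a fixed number of layers moves $\psi$ by $O(1/L)$ and does not affect costs.

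Our starting point is a theorem of Cerf and Pisztora \cite{CP}. Consider a box with no field, whose boundary is divided into two finite unions of rectangles, one held at $+1$ and the other at $-1$. For a vapor region $E$, integrate $\tau$ over the part of $\partial E$ inside the box, and over those parts of the box boundary where the adjacent phase differs from the imposed sign. \emph{The cost of the Gibbs probability at $\psi=1_E$ is this integral minus its minimum over $E$. At all other points it is infinite.} Reference \cite{CP} proves this for block-averaged phases in a stronger topology, under two conditions on the temperature. Bodineau \cite{bodineau} showed that both hold for all $T<T_{\mathrm c}$.

\paragraph{Replacing the surface.}
There are numbers $\eta_\ell\to0$ such that, for large $\Lambda$ and \emph{every} $\omega$,
\begin{equation}
\label{bracket}
\varphi_\ell^\pm-\eta_\ell\ \le\ \frac1{|\Lambda|}\ln\frac{Z(h,\omega)}{Z(h^\pm,\omega)}\ \le\ \varphi_\ell^\mp+\kappa_\ell+\eta_\ell .
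\end{equation}
To see this, write $g(h,h';\omega)=\ln[Z(h,\omega)/Z(h',\omega)]$. This is the integral of $\beta\sum_x(h_x-h'_x)\langle s_x\rangle_\omega$ along the straight path from $h'$ to $h$. When $h\ge h'$, it increases with $\omega$ by the FKG inequality \cite{FKG}. In particular, $\Delta_{\Lambda,\ell}(h)$ increases with $h$, as in the work of Fr\"ohlich and Pfister \cite{FP}.

Let $\tilde h$ be $h$ restricted to the first $r=\lfloor\ell/2\rfloor$ layers, and let $h^*=\max(\tilde h,h^+)$. Then
\[
g(\tilde h,h^+;\omega)=g(h^*,h^+;\omega)-g(h^*,\tilde h;\omega).
\]
Both functions on the right increase with $\omega$. The first increases in total by $\Delta_{\Lambda,\ell}(h^*)-\Delta_{\Lambda,\ell}(h^+)$. Raising the field to $+\infty$ in the first $r$ layers shows that this is at most $e=\Delta_{\Lambda,\ell-r}(h^+)-\Delta_{\Lambda,\ell}(h^+)$. Hence
\[
g(\tilde h,h^+;+)-e\ \le\ g(\tilde h,h^+;\omega)\ \le\ g(\tilde h,h^+;-)+e .
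\]
Restoring the tail of $h$ changes each $g$ by at most $\beta|\Lambda|\sum_{z>r}\bar h_z$. Per unit area, $g(h,h^+;+)$ tends to $\varphi^+_\ell$, $g(h,h^+;-)$ tends to $\varphi^-_\ell+\kappa_\ell$, and $e$ tends to $\kappa_{\ell-r}-\kappa_\ell$. The last vanishes as $\ell\to\infty$. This proves Eq.~(\ref{bracket}) with the upper signs, and spin reversal gives the lower signs. Comparing its two sides also gives $|\Delta_\ell|\le\kappa_\ell+2\eta_\ell$.

\paragraph{Normalizing the references.}
Let $D\subset S$ be a finite union of rectangles with rational corners. Let $Z^D$ be the partition function of the whole container with field $h^-$ over $D$ and $h^+$ over the rest of the floor. Let $Z^D(U)$ be its restriction to $\psi\in U$. We claim that $Z^D(U)/Z^\emptyset$ has cost
\begin{equation}
\label{ref}
\mathcal T(E)+\gamma\,|C(E)\,\triangle\,D|
\end{equation}
at $1_E$, where $\triangle$ is the symmetric difference.

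The Cerf-Pisztora theorem gives this exactly for $D=\emptyset$. For other $D$, it gives it up to a factor $\exp(y_LL^2)$ that is independent of $E$. To find $y_L$, fix the spins above layer $\ell$ and cut the slab beneath them into rectangles, at a price $O(\ell L)$ in $\ln Z$. Equation (\ref{bracket}) with $h=h^-$ then gives
\[
\big|\ln Z^D(U)-\ln Z^\emptyset(U)\big|\le(\kappa_\ell+\eta_\ell)|D|L^2+o(L^2).
\]
At $E=\emptyset$, expression (\ref{ref}) is $\gamma|D|$ for the pattern $D$ and 0 for the empty pattern. At $E=D\times(0,t)$, it is $\gamma|D|+O(t)$ and $2\gamma|D|+O(t)$, respectively. The first choice bounds $y_L$ from below and the second from above, so that
\[
\limsup_{L\to\infty}|y_L|\le(\kappa_\ell+\eta_\ell-\beta\gamma)|D|+O(t).
\]
Letting $t\to0$ and $\ell\to\infty$ proves the claim.

\paragraph{The general surface.}
Let $Z^h$ be the partition function of the container with the actual surface. Below, $o_\ell$ denotes errors that vanish as $\ell\to\infty$, uniformly in $E$, once $U$ is small and $L$ is large. Given $E$, choose $D$ with $|C(E)\triangle D|\le1/\ell$.

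We use two references. In the first, the floor has the sign of the adjacent phase, and we apply the lower bound in Eq.~(\ref{bracket}). In the second, it has the opposite sign, and we apply the upper bound. The field above layer $\ell$ contributes only $o_\ell L^2$. Summing over the spins above the slab gives
\begin{align*}
L^{-2}\ln Z^h(U)&\ge L^{-2}\ln Z^D(U)+\varphi^+_\ell|S|-\Delta_\ell|D|-o_\ell,\\
L^{-2}\ln Z^h(U)&\le L^{-2}\ln Z^{S\setminus D}(U)+\varphi^+_\ell|S|-\Delta_\ell|D|+\kappa_\ell|S|+o_\ell .
\end{align*}
By Eq.~(\ref{ref}), the costs of the two references are $\mathcal T(E)$ and $\mathcal T(E)+\gamma|S|$, up to $o_\ell$. The extra interface in the second reference cancels the term $\kappa_\ell|S|$. The two bounds therefore agree:
\begin{equation}
\label{agree}
L^{-2}\ln\frac{Z^h(U)}{Z^\emptyset}=\varphi^+_\ell|S|-\beta\mathcal T(E)-\Delta_\ell|C(E)|+o_\ell .
\end{equation}

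Subtract this equation for $E=\emptyset$ from that for a set with $|C|>0$. The left side does not involve $\ell$, so $\Delta_\ell$ is a Cauchy sequence. This establishes Eq.~(\ref{young}), and $|c|\le1$ follows from the bound on $|\Delta_\ell|$.

Points of $X$ that are not of the form $1_E$ keep an infinite cost, because the surface changes the energy by only $O(L^2)$. Now cover $X$ by finitely many of the neighborhoods $U$. Since $F_c\ge0=F_c(\emptyset)$, we obtain $L^{-2}\ln(Z^h/Z^\emptyset)=\varphi^+_\ell|S|+o_\ell$. We divide by this normalization and let $\ell\to\infty$. The conclusion is that \emph{the Gibbs probability has cost $F_c(E)$ at $1_E$.} Costs are lower semicontinuous, so the minimum in Eq.~(\ref{rate}) is attained.

\paragraph{The exact particle number.}
Configurations that satisfy Eq.~(\ref{fdef}) have $\int_{\mathrm v}\psi\to f|\mathrm v|$. By compactness,
\[
\limsup_{L\to\infty}L^{-2}\ln P_{\mathrm v}(N)\le-\beta I(f,c).
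\]
For the reverse inequality, let $E$ be a minimizer. Because $0<f<1$, both $E$ and its complement have density points in v. For every small $t$ we can thus find cubes $Q_1,Q_2\subset\mathrm v$ of side $t$, with $E$ filling less than one third of $Q_1$ and more than two thirds of $Q_2$.

Take a small enough neighborhood $U$ of $1_E$ and a large $L$. For $\psi\in U$, the number of particles in the probe differs from $N$ by less than $mt^3L^3/4$. Reversing all spins in $Q_1$ lowers that number by more than this amount, and reversing those in $Q_2$ raises it by more. Reverse the spins of the appropriate cube one at a time, in lexicographic order. Each step changes the number by one, so we can stop when it equals $N$.

The reversed set has $O(t^2L^2)$ boundary bonds, and the field energy changes by at most $2(tL+1)^2\sum_z\bar h_z$. Each final configuration arises from at most $2(tL+1)^3+1$ initial ones. Hence
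\[
P_{\mathrm v}(N)\ge\mathrm{Prob}(\psi\in U)\,\exp[-O(t^2L^2)] .
\]
Letting $L\to\infty$ and then $t\to0$ completes the proof of Eq.~(\ref{main}).

\paragraph{The bulk and the free interface.}
Remove the surface and double the container to $S\times(-b,b)$. For the bulk, hold the whole boundary occupied. For a free interface, hold the boundary empty below $z=0$. In both cases the Cerf-Pisztora theorem applies directly, as does the spin-reversal argument.

Let $E$ be the part of the vapor region above $z=0$. In the bulk, every vertical line through $C(E)$ must cross an interface at some $z\le0$. This costs at least $\gamma|C|$, with equality when the lower half is liquid. For the free interface, the same holds for lines through $S\setminus C(E)$. This costs at least $\gamma(|S|-|C|)$, with equality when the lower half is vapor. In that case the minimum to be subtracted is $\gamma|S|$, by Eq.~(\ref{shadow}). The limits corresponding to Eq.~(\ref{main}) are therefore
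\begin{equation}
\label{ends}
I_{\mathrm{bulk}}(f)=I(f,1),\qquad I_{\mathrm{int}}(f)=I(f,-1).
\end{equation}

\section{Results}

\subsection{Dependence of the tail on probe shape}

Throughout this subsection $c>-1$, and the bulk is the case $c=1$. Let $K$ be the Wulff body, the convex set whose support function is $\tau$, and let $K_c=K\cap\{z\ge-\gamma c\}$. The Winterbottom inequality \cite{winter} states that $F_c(E)\ge3|K_c|^{1/3}|E|^{2/3}$, with equality for scaled copies of $K_c$ that stand on the floor. As long as such a copy with volume $f|\mathrm v|$ fits in the probe,
\begin{equation}
I(f,c)=3|K_c|^{1/3}(f|\mathrm v|)^{2/3}.
\end{equation}

A thin probe, like that of Ref.~\cite{PC}, behaves differently. Let $\mathrm v=B\times(0,w)$, where $B$ is convex and has area $A$. For $|\zeta|\le\gamma$, let $k_\zeta$ be the support function of the horizontal section of $K$ at height $\zeta$. Then, as $w\to0$ at fixed $f$,
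\begin{equation}
\label{thin}
I(f,c)=\gamma(1+c)fA+w\min_{G\subset B,\ |G|=fA}\ \oint_{\partial G}\sigma_c(\mathbf n)\,ds+o(w),
\end{equation}
where the rim tension is
\begin{equation}
\sigma_c(\mathbf n)=\frac1{\gamma(1+c)}\int_{-\gamma c}^{\gamma}k_\zeta(\mathbf n)\,d\zeta .
\end{equation}
The leading term is linear in $N$, and its coefficient is the work of adhesion. It extends the macroscopic estimate for an empty cavity \cite{patel11,rego} to partial depletion. The second term selects the shape of the dry patch $G$.

To derive Eq.~(\ref{thin}), put $\zeta(z)=-\gamma c+\gamma(1+c)\min(z/w,1)$. Since each section lies in $K$,
\begin{equation}
\label{support}
\tau(\mathbf n)\ge\zeta n_z+k_\zeta(\mathbf n_\perp),
\end{equation}
where $\mathbf n_\perp$ is the horizontal part of $\mathbf n$ and $k_\zeta\ge0$. Integrate this over the boundary of $E$ above the floor. Apply the divergence theorem to $\zeta(z)\mathbf e_z$ in the first term, and slice the second term by height. With $E_z$ the section of $E$ at height $z$, we find
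\begin{equation}
\label{slices}
F_c(E)\ge\frac{\gamma(1+c)}w\,|E\cap\{z<w\}|+\int_0^wdz\oint_{\partial E_z}k_{\zeta(z)}(\mathbf n)\,ds .
\end{equation}

For the upper bound on $I$, take a polygonal region $G$ of area $fA$ strictly inside $B$. Let $E$ be the Minkowski sum of $G\times\{0\}$ and the copy of $K_c$ that stands on the floor with height $w$. For small $w$, it lies in v. At almost every point of its boundary above the floor, its normal is also a normal of $K$ at height $\zeta(z)$. Equations (\ref{support}) and (\ref{slices}) are therefore equalities. The sections have area $|G|+O(w)$, and their boundary integrals differ from those of $G$ by $O(w)$. Rescaling $G$ by a factor $1-O(w)$ restores the required volume, and
\[
F_c(E)=\gamma(1+c)fA+w\oint_{\partial G}\sigma_c\,ds+O(w^2).
\]
Any admissible $G$ can be approximated by such polygons in area and boundary integral. This gives the upper bound in Eq.~(\ref{thin}).

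For the lower bound, let $E$ be a minimizer for each $w$. The upper bound and Eq.~(\ref{shadow}) give $fA\le|\Pi(E)|\le fA+O(w)$. The sets $E_z\cap B$ lie in $\Pi(E)$ and have mean area $fA$ over $0<z<w$. The mean of $|\Pi(E)\setminus(E_z\cap B)|$ is therefore $O(w)$.

For $w/4<z<3w/4$, the function $k_{\zeta(z)}$ is bounded away from zero. By Eq.~(\ref{slices}), the mean perimeter of these sections is bounded. One of them thus has bounded perimeter and differs from $\Pi(E)$ by an area $O(w)$. By compactness, any sequence $w\to0$ has a subsequence along which $\Pi(E)$ converges to a set $G\subset B$ of area $fA$. Along a further subsequence, $E_{tw}\to G$ for almost every $t\in(0,1)$. Lower semicontinuity of the boundary integrals and Fatou's lemma show that the last term of Eq.~(\ref{slices}) is at least $w\oint_{\partial G}\sigma_c\,ds-o(w)$. The first term is at least $\gamma(1+c)fA$, and Eq.~(\ref{thin}) follows.

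This geometric argument also applies to an isotropic tension, the case relevant to water. Then $k_\zeta=(\gamma^2-\zeta^2)^{1/2}$. When a disk of area $fA$ fits in $B$, the minimum in Eq.~(\ref{rate}) becomes
\begin{equation}
\label{iso}
I=\gamma(1+\cos\theta)fA+\gamma w\,\frac{\pi-\theta+\sin\theta\cos\theta}{1+\cos\theta}\,\sqrt{\pi fA}+o(w).
\end{equation}
At $\theta=0$, the rim tension is $\pi\gamma/4$, a factor familiar from bubbles confined between plates \cite{park}.

\subsection{Hydrophobic surfaces with dispersive attractions}

Following Ref.~\cite{PC}, we scale the attractions by a parameter $\lambda\ge0$. We take $u_x=\lambda q_z$ with $q_z\ge0$ summable, for example $q_z\propto z^{-3}$. At $\lambda=0$ we have $h=h^-$, so $c=-1$. By Eq.~(\ref{ends}), the tail near a purely repulsive surface is exactly that of the free interface at this order, for every probe.

The derivative of $\Delta_{\Lambda,\ell}$ with respect to $\lambda$ is $\beta\sum_xq_z(\langle n_x\rangle_+-\langle n_x\rangle_-)$, where the subscript gives $\omega$. It lies between 0 and $\beta|\Lambda|\sum_zq_z$. Hence $c$ is continuous and nondecreasing in $\lambda$, and
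\begin{equation}
0\le\gamma(1+c)\le\lambda\sum_zq_z .
\end{equation}
Since $F_c-F_{-1}=\gamma(1+c)|C|$, it follows that $0\le I-I_{\mathrm{int}}\le\lambda|S|\sum_zq_z$. Weak attractions thus change the rate by at most a term of first order in $\lambda$, whatever they do to the mean density profile. At the other end, $\lambda q_1\ge\epsilon$ implies $h\ge h^+$ and $c=1$. The tail is then that of the bulk, and stronger attractions have no further effect on it.

The influence of the surface is not confined to a molecular distance. Lift the probe to $B\times(d,d+w)$. Its bulk rate is at least $2\gamma fA$, by Eq.~(\ref{shadow}). Let $p=\oint_{\partial B}\tau\,ds$. A vapor column that runs from the floor to the top of the probe, with a copy of $B$ of area $fA$ as its section, costs $\gamma(1+c)fA+\sqrt f\,p\,(d+w)$. The surface therefore enhances depletion whenever
\begin{equation}
d+w<\gamma(1-c)\sqrt f\,A/p .
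\end{equation}
This distance is proportional to the lateral size of the probe, like the critical separation for drying between plates \cite{huang}. It suggests that the range of about 10~\AA\ found in Ref.~\cite{PC} reflects the size of the probe used there.

\subsection{Hydrophobic and hydrophilic surfaces compared}

Equation (\ref{rate}) is a minimum of functions that are linear and nondecreasing in $c$. Thus $I$ is concave and nondecreasing in $c$. Together with Eq.~(\ref{ends}), this gives, for every surface, probe and $f$,
\begin{equation}
\label{bounds}
\frac{1-\cos\theta}2\,I_{\mathrm{int}}+\frac{1+\cos\theta}2\,I_{\mathrm{bulk}}\ \le\ I\ \le\ I_{\mathrm{bulk}} .
\end{equation}
No surface makes the tail thinner than in the bulk at this order, and none reduces its exponent below the fraction $(1+\cos\theta)/2$ of the bulk value. Equation (\ref{thin}) shows that thin probes approach this fraction.

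For a probe $B\times(0,w)$ with convex $B$ and any thickness, the comparison is strict:
\begin{equation}
\label{strict}
I=I_{\mathrm{bulk}}\iff\theta=0,\qquad I=I_{\mathrm{int}}\iff\theta=\pi .
\end{equation}
To prove this, let $c<1$ and let $E$ minimize $F_1$. Intersection with a convex set does not increase $F_1$, so we may take $E\subset\mathrm v$. We lower $E$ until it reaches the floor. If $|C(E)|>0$, then $F_c(E)<F_1(E)$, as required.

Otherwise, put $\alpha(t)=|E_t|$ and $V(t)=\int_0^t\alpha\,dz$. Then $V(t)>0$ and $V(t)/t\to0$ as $t\to0$. Remove the part of $E$ below height $t$, lower the rest to the floor, and stretch it vertically by the factor $y=|E|/(|E|-V(t))$. The new set $E'$ has the original volume. It lies in v provided $V(t)/|E|\le t/w$, which holds for small $t$. The removed boundary had free energy at least $\gamma\alpha(t)$. Stretching multiplies $\mathcal T$ by at most $y$, because $\tau(yn_1,yn_2,n_z)\le y\tau(\mathbf n)$. Hence
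\[
F_c(E')\le y\,[I_{\mathrm{bulk}}-\gamma\alpha(t)]+\gamma c\,\alpha(t)\le I_{\mathrm{bulk}}+O(V(t))-\gamma(1-c)\alpha(t).
\]
The ratio $\alpha/V=(\ln V)'$ is unbounded near $t=0$, since $\ln V\to-\infty$. A suitable $t$ therefore gives $I<I_{\mathrm{bulk}}$. In particular $I_{\mathrm{int}}<I_{\mathrm{bulk}}$, and Eq.~(\ref{bounds}) then gives $I>I_{\mathrm{int}}$ for all $c>-1$. This proves Eq.~(\ref{strict}).

It remains to locate the hydrophilic surface of Ref.~\cite{PC} on this scale. Its lattice version is $h_x=J\xi_x\delta_{z,1}$, where $\xi$ is one frozen layer of spins drawn from the infinite liquid. This field is stationary and ergodic. Averaging over such frozen boundaries is known to reproduce bulk statistics \cite{pinned}, but an average probability need not describe a typical surface. We now show that almost every such surface has $\theta=0$.

Let $\nu$ be the distribution of the middle layer of a slab with $2\ell+1$ layers above $\Lambda$, surrounded by plus spins. Fixing that layer splits the partition function into two factors. Writing $\Delta_{\Lambda,\ell}(\xi)$ for the value at the field generated by $\xi$, we obtain
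\[
\big\langle\exp[-\Delta_{\Lambda,\ell}(\xi)]\big\rangle_\nu=\exp[-\Delta_{\Lambda,2\ell+1}(h^+)] .
\]
By Jensen's inequality, $\langle\Delta_{\Lambda,\ell}(\xi)\rangle_\nu\ge\Delta_{\Lambda,2\ell+1}(h^+)$.

By the FKG inequality, $\nu$ dominates the distribution of a layer of the infinite liquid. The two can thus be coupled so that they differ at site $x$ with probability $(\langle\xi_x\rangle_\nu-m)/2$. At distances greater than $\ell$ from the edge of $\Lambda$, we have $\langle\xi_x\rangle_\nu\le m_\ell$. Here $m_\ell$ is the central magnetization of a cube of side $2\ell+1$ surrounded by plus spins, and $m_\ell\to m$. Changing one $\xi_x$ changes $\Delta_{\Lambda,\ell}$ by at most $4\beta J$. Dividing by $|\Lambda|$ and dilating $\Lambda$ gives, for the frozen liquid,
\begin{equation}
\Delta_\ell\ge\kappa_{2\ell+1}-2\beta J(m_\ell-m).
\end{equation}
The right side tends to $\beta\gamma$, so $\cos\theta=1$.

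The repulsive and frozen-liquid surfaces of Ref.~\cite{PC} thus correspond to the two endpoints of a continuous family. Bulk-like fluctuations indicate complete wetting, a much stronger property than $\theta<90^\circ$. A hydrophilic surface with $\theta=60^\circ$, for instance, lowers the exponent for a thin probe by one quarter, and so enhances depletion by a factor that is exponential in the probe area.

These results are limits for large probes in the lattice gas. They do not describe the Gaussian core of $P_{\mathrm v}(N)$, or densities below that of the vapor, which include $N=0$. We have not proved Eq.~(\ref{main}) for a molecular model of water. For such a model, Eqs.~(\ref{iso}) and (\ref{bounds}) are predictions that can be tested by umbrella sampling with probes of increasing size.

\end{document}
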